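\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\cI{\mathcal I}
\def\cB{\mathcal B}
\def\s{\sigma}
\def\pf{\noindent{\bf Proof.\ }}
\def\qed{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{A short proof of the recognition theorem for destabilizations, exchange moves and flypes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Destabilizations, exchange moves and elementary flypes are the basic moves in the Birman--Menasco calculus of closed braids. Menasco's recognition theorem says that if a closed braid admits one of them after braid isotopy, then the move can be brought into view by monotonic simplification of a rectangular diagram with shearing intervals. We prove this by a short combinatorial argument, which uses no surfaces and treats the three moves at once. We give a separate proof that the three recognition problems are decidable.
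\end{abstract}

\section{Introduction.}

\subsection{Preliminaries.}

By Alexander's theorem, every oriented link can be placed as a closed braid around the $z$-axis. Project a closed $n$-braid $X$, $n\ge2$, to the cylinder with coordinates $(\theta,z)$. Its crossings, read in order of angle, spell a cyclic word in the generators of Artin's group
$$B_n=\langle \s_1,\dots,\s_{n-1}\mid \s_i\s_{i+1}\s_i=\s_{i+1}\s_i\s_{i+1},\ \ \s_i\s_j=\s_j\s_i\ (|i-j|>1)\rangle .$$
Two closed braids are \emph{braid isotopic} when their words are conjugate in $B_n$. We write $\cB_n(X)$ for the class of $X$.

Let $W,W_1,W_2$ stand for words in $\s_1^{\pm1},\dots,\s_{n-2}^{\pm1}$, and $U$ for a word in $\s_2^{\pm1},\dots,\s_{n-1}^{\pm1}$. A cyclic word admits a \emph{destabilization}, an \emph{exchange move} or an \emph{elementary flype} if it has the respective form
\begin{equation}\label{forms}
W\s_{n-1}^{\pm1},\qquad WU\quad(n\ge4),\qquad W_1\s_{n-1}^{r}W_2\s_{n-1}^{\pm1}\quad(r\ne0).
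\end{equation}
A class admits a move if one of its words does. The recognition problem, which arises from \cite{BM}, asks which classes these are.

\subsection{Rectangular diagrams and main results.}

An \emph{arc presentation} is a closed braid diagram on the cylinder made of horizontal and vertical arcs. The horizontal arcs have distinct heights, point in the direction of increasing $\theta$, and each make less than a full turn. The vertical arcs have distinct angles and are the overpasses. Number the strands from the bottom. A vertical arc descending from position $j$ to position $i$ contributes $\s_{j-1}\cdots\s_i$ to the word, and one ascending from $i$ to $j$ contributes the inverse.

A set $\cI$ of \emph{shearing intervals} is a finite union of disjoint closed angle intervals, which initially contain no vertical arcs. The \emph{complexity} of a presentation is the number of vertical arcs outside $\cI$. Menasco \cite{Me} defines six \emph{elementary moves}. We need three of them, none of which raises the complexity.

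\smallskip
\noindent\underline{Vertical exchange.} Two vertical arcs that are consecutive in angle, and whose height intervals are disjoint or nested, trade angles.

\smallskip
\noindent\underline{Vertical simplification.} Two consecutive vertical arcs joined by a horizontal arc are merged into one, at the angle of the first.

\smallskip
\noindent\underline{Shear horizontal exchange.} We use only the following case. Let $J\subset S^1\setminus\cI$ be the open interval between an end of $\cI$ and the nearest vertical arc $v$. Let $h$ be the horizontal arc over $J$ attached to $v$, and let $h'$ be next to $h$ in height among the arcs over $J$. Cut $h$ by a new vertical arc just inside $\cI$, and move the part between the cut and $v$ to the other side of $h'$. This prescribes the order of the arcs over $J$; we may use any unused height giving that order.

\smallskip
Statements 1 and 2 below are the main theorem of \cite{Me}.

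\begin{thm}\label{main}
Suppose that $\cB_n(X)$ admits a destabilization, an exchange move or an elementary flype, and let $R$ be any arc presentation of $X$. There are a set $\cI$ of one, two or three intervals, respectively, and a sequence of arc presentations
$$R=R^0\to R^1\to\cdots\to R^m$$
such that:
\begin{itemize}
\item[1.] Each arrow is an elementary move with respect to $\cI$, and the complexity never increases.
\item[2.] The word of $R^m$ has, letter for letter, the corresponding form in \eqref{forms}.
\item[3.] The moves that involve vertical arcs already inside $\cI$ can all be omitted. Doing so changes the final word only by cancelling pairs $\s_i^{\pm1}\s_i^{\mp1}$.
\end{itemize}
In fact the word of $R^m$ can be any prescribed word of $\cB_n(X)$, and $\cI$ can have any positive number of intervals.
\end{thm}

\begin{rem}\label{reading}
{\rm Statement 3 addresses a point of interpretation. In \cite[\S1.2]{Me} the exchanges and simplifications are introduced for arcs outside $\cI$, but the proof there also applies them to arcs that enter or cross $\cI$ (operations $\mathcal O_{2.3}$ and $\mathcal O_{3.1}$, and \S3). We allow them inside $\cI$. A reader who does not will obtain, by statement 3, the theorem for words up to free cancellation.

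One of these two allowances is necessary. The word $\s_1^{-1}\s_2^2\in B_3$ is conjugate to $\s_1^2\s_2^{-1}$, which admits a destabilization. Cutting its diagram at the middle of the shearing interval gives $\s_2^a\s_1^{-1}\s_2^b$, with $a,b\ge0$ and $a+b=2$. Moves that leave the middle of the interval alone preserve this element of $B_3$. Under
$\s_1\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\s_2\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
its lower left entry is $-(2+ab)$. For a word with a single letter $\s_2^{\pm1}$, that entry is $\mp1$.}\qed
\end{rem}

In \cite{Me} the next statement is deduced from the finiteness of the set of diagrams that can appear outside $\cI$.

\begin{thm}\label{alg}
There is an algorithm that, given $X$ and one of the three moves, decides whether $\cB_n(X)$ admits that move.
\end{thm}

Theorem \ref{main} puts no bound on what accumulates inside $\cI$, so its statement alone does not tell a search when to stop. We therefore prove Theorem \ref{alg} directly in \S\ref{sec:alg}. The proof of Theorem \ref{main} occupies \S\S\ref{sec:jump}--\ref{sec:proof} and uses only the presentation of $B_n$.

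Both statements are due to Menasco. His proof, first circulated in \cite{Me0}, assigns a disc to each move and simplifies its foliation case by case, following Birman--Menasco and Dynnikov \cite{D}. Malyutin \cite{Ma} gave another algorithm for destabilization. We know of no other treatment of exchange moves or flypes. Our approach keeps one vertical arc per strand outside $\cI$, and uses these $n$ arcs to feed the two sides of a braid relation into the two ends of $\cI$. Lemma \ref{paths} is a variant of the known dictionary between rectangular diagrams and braids \cite{C,D,NT}. The end of the proof of Lemma \ref{feed} is Mihailova's observation \cite{Mi} that pairs of words with equal value are generated by the diagonal pairs and the relations.

\section{The jump machinery.}\label{sec:jump}

\subsection{Jumps and paths.}

A \emph{configuration} is a set $C$ of $n$ real numbers, called \emph{levels}. A \emph{jump} $(a\to b)$ replaces a level $a\in C$ by a level $b\notin C$. Its inverse is $(b\to a)$. A \emph{path} is a sequence of successive jumps. Drawing each jump as a vertical arc gives a path a word, and so a braid. Write $\sim$ for the equivalence of paths generated by the following replacements of subpaths.
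\begin{itemize}
\item[(R1)] $(a\to b)(b\to c)\sim(a\to c)$, where the right side is empty if $a=c$.
\item[(R2)] $(a\to b)(c\to d)\sim(c\to d)(a\to b)$, if $a,b,c,d$ are distinct and the intervals spanned by the two jumps are disjoint or nested.
\end{itemize}

At the configuration $\{1,\dots,n\}$, the closed path
$$s_i=(i+1\to i-\tfrac12)\,(i\to i+1)\,(i-\tfrac12\to i)$$
has word $\s_i$. For a word $w$, let $w(s)$ be the path obtained by substituting $s_i$ for $\s_i$. If $C=\{z_1<\dots<z_n\}$ has negative levels, then
$$\lambda_C=(z_n\to n)\cdots(z_2\to2)(z_1\to1)$$
is a path without crossings from $C$ to $\{1,\dots,n\}$.

\begin{lemma}\label{paths}
Two paths with the same endpoints and the same braid are equivalent.
\end{lemma}

\pf Translate so that all levels in the two paths are negative. We claim that a path $p$ from $C$ to $C'$, with negative levels and word $w$, satisfies
\begin{equation}\label{normal}
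p\,\lambda_{C'}\sim\lambda_C\,w(s).
\end{equation}
By (R1) and inversion, it suffices to treat a jump $p=(a\to b)$ that either crosses nothing or descends across one strand. By (R2), $p$ commutes with the factors of $\lambda_{C'}$ that lift the strands above it. If $p$ crosses nothing, the next factor absorbs it by (R1). Otherwise it crosses the $i$th strand, at a level $c$ with $b<c<a$, and
\begin{align*}
(a\to b)(c\to i+1)(b\to i)
&\sim(a\to i+1)(i+1\to b)(c\to i)(i\to i+1)(b\to i)\\
&\sim(a\to i+1)(c\to i)(i+1\to b)(i\to i+1)(b\to i)\\
&\sim(a\to i+1)(c\to i)\,s_i .
\end{align*}
For the last line, split $(i+1\to b)$ at $i-\frac12$, commute its second half with $(i\to i+1)$, and merge that half with $(b\to i)$. Finally, $s_i$ commutes with the factors that lift the lower strands. This proves \eqref{normal}.

It remains to check Artin's relations for the $s_i$. Distant ones commute by (R2). Now let strands $i,i+1,i+2$ of a negative configuration have levels $x<y<z$, and take $z'<y'$ just below $x$. The jumps $(z\to z')$ and $(y\to y')$ are nested, so they commute. Their two orders have words $\s_{i+1}\s_i\s_{i+1}$ and $\s_i\s_{i+1}\s_i$. Hence \eqref{normal} gives $s_{i+1}s_is_{i+1}\sim s_is_{i+1}s_i$.\qed

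\subsection{Sliding at the ends of the window.}

Put all the intervals of $\cI$ in one gap between consecutive vertical arcs of $R$. The component of $S^1\setminus\cI$ that contains the vertical arcs is the \emph{window}, and the rest of the circle is the \emph{store}. Every vertical arc in the store will lie in $\cI$.

Each horizontal arc will be assigned a level, initially its height. Arcs with a common level have distinct heights very close to that level. Only finitely many levels occur in the whole construction, so these perturbations can be taken too small to affect the order of different levels. Over any angle, different strands have different levels. A vertical arc with both ends at the same level is a \emph{step}; any other vertical arc is a jump. We use the following fact repeatedly.
\begin{quote}
A step can be exchanged with a consecutive vertical arc of another strand, and merged with a consecutive vertical arc of its own strand.
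\end{quote}
The first assertion holds because the level of the step differs from both end levels of the other arc. (In every merge below, the link component has a third vertical arc, in the window if we merge in the store and vice versa. So the result is an arc presentation.)

Let $S$ be the path formed by the jumps in the store. We have three operations.

\smallskip
\noindent\underline{Left slide.} Suppose that the first vertical arc $v$ of the window starts at level $a$. Let $e=(a\to b)$ be a jump of the configuration at the left end of the window. Then we can make $v$ start at level $b$, while $S$ becomes $Se$. If $e$ crosses some strands, perform one shear horizontal exchange for each. If it crosses none, perform two, across a neighbouring strand and back. In either case let the last one land at level $b$, and merge the new vertical arcs in the store into $e$.

\smallskip
\noindent\underline{Right slide.} Symmetrically, suppose that the last vertical arc of the window ends at level $a$, and that $e=(a\to b)$ is a jump of the configuration at the right end. We can make that arc end at level $b$, while $S$ becomes $e^{-1}S$.

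\smallskip
\noindent\underline{Cancellation.} A subpath $ee^{-1}$ of $S$ can be deleted. Clear away the steps between the two jumps, by exchanging or merging each with $e$. Then merge the two jumps into a step.

\smallskip
A presentation is \emph{at rest} if each strand of the window has exactly one vertical arc and that arc is a step. In this case $S$ is a closed path, and its word is the word of the whole presentation.

\begin{lemma}\label{rest}
Elementary moves bring $R$ to rest without changing its cyclic word.
\end{lemma}

\pf Each strand of the window has a vertical arc, since otherwise a horizontal arc of $R$ would make a full turn. Take the first jump $e$ in the window. Only steps precede it. Bring it to the front, exchanging it with the steps of other strands and merging it with any step of its own. A left slide along $e$ now turns it into a step and appends $e$ to $S$. Repeat until the window has no jumps.\qed

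\begin{lemma}\label{feed}
Let $p,q$ be paths from $C$ to $C'$ with the same braid. Any presentation at rest, with $S$ based at $C$, can be carried by elementary moves to a presentation at rest whose path is freely equal to $q^{-1}Sp$.
\end{lemma}

\pf Write $p\approx q$ when the conclusion holds for the pair $p,q$.

Suppose first that $p$ and $q$ move only one strand, the same for both. Bring its step to the front of the window and perform left slides along $p$. The other vertical arcs in the window are steps, so the resulting arc can be exchanged to the back. Right slides along $q$ turn it into a step again. Thus $p\approx q$. This covers the two sides of (R1), in either order, and gives $e\approx e$ for each jump $e$.

Next let $e=(a\to b)$ and $f=(c\to d)$ be as in (R2). Perform left slides along $e$ and then $f$, each time bringing the relevant step to the front. The store now reads $Sef$, and the jumps in the window are $(d\to c)$ followed by $(b\to a)$. These are disjoint or nested, so $(d\to c)$ can be exchanged to the back. A right slide along $f$ turns it into a step. Then bring $(b\to a)$ to the back and perform a right slide along $e$. The presentation is at rest with path $e^{-1}f^{-1}Sef$. So $ef\approx fe$.

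Performing one sequence of moves after another shows that $p\approx q$ and $p'\approx q'$ imply $pp'\approx qq'$. Hence $p\approx q$ whenever $p$ and $q$ are equal or differ by one use of (R1) or (R2). Moreover, $p\approx q$ and $q\approx r$ imply $pq^{-1}q\approx qq^{-1}r$, which is to say $p\approx r$. Lemma \ref{paths} finishes the proof.\qed

\section{Proof of Theorem \ref{main}.}\label{sec:proof}

Let $w$ be any word of $\cB_n(X)$, for instance one of the form \eqref{forms}. Place $R$ at negative heights, choose $\cI$ as above with the required number of intervals, and bring $R$ to rest by Lemma \ref{rest}. Let the resulting path $S$ be based at $C$ and have word $w_0$. There is a word $g$ with $g^{-1}w_0g=w$ in $B_n$.

Put $S'=w(s)$. If necessary, subdivide its jumps at new levels so that no jump is followed by its inverse; its word is still $w$. The paths
$$q=\lambda_C\,g(s)\qquad\text{and}\qquad p=S^{-1}qS'$$
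have the same endpoints and the same braid. By Lemma \ref{feed}, we reach a presentation at rest whose path is freely equal to $q^{-1}Sp$, hence to $S'$. As $S'$ is reduced, cancellations turn that path into $S'$. The word of the presentation is now $w$. This proves statements 1 and 2 and the last assertion.

The only moves applied to vertical arcs in the store were vertical simplifications and exchanges with a step. The former change the word by free cancellation, and the latter do not change it. Neither affects the window, and the remaining moves depend only on the window. This proves statement 3.\qed

\section{Algorithm.}\label{sec:alg}

We now prove Theorem \ref{alg}. Since $B_2$ is cyclic, assume $n\ge3$. We restate each problem in terms of arcs in a punctured disc, the setting also used in \cite{Ma}, and compute a bound on the size of a smallest solution. Normal coordinates are used as in Bell's work on reducibility \cite{B}. The limiting argument follows the pattern of the shortening argument of Rips and Sela \cite{RS}.

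\subsection{Chains of arcs.}

Let $D$ be the closed upper half-plane with punctures at $(1,1),\dots,(n,1)$. The group $B_n$ is its mapping class group. It acts on isotopy classes of arcs whose endpoints are free to slide along the line $\partial D$.

A \emph{model} is a sequence of arcs $\alpha_0,\dots,\alpha_k$, each disjoint from the next, together with a braid $\rho$ such that $\alpha_k=\rho\alpha_0$. Fix $\beta\in B_n$. A \emph{chain} for this model is a sequence of arcs $x_0,\dots,x_k$ such that $x_k=\beta x_0$ and each pair $(x_i,x_{i+1})$ is in the $B_n$-orbit of $(\alpha_i,\alpha_{i+1})$.

\begin{lemma}\label{chain}
Let $H_i$ be the stabilizer of $\alpha_i$. A chain exists if and only if $\beta$ is conjugate into $H_1\cdots H_k\rho$.
\end{lemma}

\pf Given a chain, write $(x_i,x_{i+1})=g_i(\alpha_i,\alpha_{i+1})$ for $i<k$, and put $g_k=\beta g_0\rho^{-1}$. Then $h_i=g_{i-1}^{-1}g_i$ lies in $H_i$, and $g_0^{-1}\beta g_0=h_1\cdots h_k\rho$. Conversely, such a factorization gives the chain $x_i=g_0h_1\cdots h_i\alpha_i$.\qed

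Let $a_j$ cut off a thin neighbourhood of the vertical segment from $\partial D$ to the $j$th puncture. Let $b$ cut off the last two punctures in the same way. Cutting $D$ along $a_n$, $a_1$ or $b$ shows that their stabilizers are
$$P=\langle\s_1,\dots,\s_{n-2}\rangle,\qquad Q=\langle\s_2,\dots,\s_{n-1}\rangle,\qquad \langle\s_1,\dots,\s_{n-3}\rangle\times\langle\s_{n-1}\rangle .$$
So the three forms in \eqref{forms} correspond to the following models.
$$\begin{array}{llll}
\text{move}&\text{arcs}&\rho&H_1\cdots H_k\rho\\ \hline
\text{destabilization}&\rho^{-1}a_n,\ a_n&\s_{n-1}^{\pm1}&P\rho\\
\text{exchange move}&a_1,\ a_n,\ a_1&1&PQ\\
\text{elementary flype}&\rho^{-1}a_n,\ a_n,\ b,\ a_n&\s_{n-1}^{\pm1}&P\langle\s_{n-1}\rangle P\rho
\end{array}$$
The last line allows the exponent $r=0$. This adds no conjugacy classes, by the identity $\s_{n-1}=\s_{n-2}^{-1}\s_{n-1}\s_{n-2}\s_{n-1}\s_{n-2}^{-1}$ and its inverse. It therefore suffices to decide whether a chain exists.

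\subsection{The stopping test.}

Fix an ideal triangulation of $D$, with vertices at the punctures and at $\infty$. A \emph{system} is a disjoint union of one arc, with punctures on both sides, and any number of closed curves, each enclosing at least two punctures. Up to isotopy, a system $x$ is determined by its \emph{normal coordinates}, the minimal numbers of its intersections with the edges. Their sum is $\|x\|$. For a tuple $x=(x_0,\dots,x_{k-1})$ of systems, put $\|x\|=\sum\|x_i\|$, and extend the indices to $\mathbb Z$ by $x_{i+k}=\beta x_i$.

A \emph{reduction} of the tuple $x$ is a tuple of braids $\psi_0,\dots,\psi_{k-1}$ such that, with $\psi_k=\beta\psi_0\beta^{-1}$,
\begin{equation}\label{red}
\psi_{i-1}x_i=\psi_ix_i\quad(1\le i\le k),\qquad\quad \sum_{i=0}^{k-1}\|\psi_ix_i\|<\|x\|.
\end{equation}
If $x$ is a chain, then the arcs $\psi_ix_i$ form a smaller chain, because each consecutive pair is moved by a single braid. So a smallest chain has no reduction.

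An \emph{itinerary} is a finite reduced path in the graph dual to the triangulation. Two itineraries \emph{conflict} if they have lifts to the dual tree that share a segment, with one arriving on the left of the other and leaving on its right. Disjoint systems in normal position contain no conflicting itineraries. Let $A_N$ be the set of tuples $x$ such that
\begin{itemize}
\item[(i)] $\|x\|>N$;
\item[(ii)] for $0\le i<k$, $x_i$ has no closed component of norm at most $N$;
\item[(iii)] for $0\le i<k$, $x_i$ and $x_{i+1}$ contain no conflicting itineraries of length at most $N$.
\end{itemize}
Every chain of norm greater than $N$ lies in $A_N$.

\begin{lemma}\label{stop}
For some $N$, every tuple in $A_N$ has a reduction by braids of word length at most $N$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{alg}, given Lemma \ref{stop}.}
The first-order theory of $(\mathbb Z,+,<)$ is decidable \cite{P}. For a fixed $N$, the assertion of Lemma \ref{stop} can be written as a sentence of this theory, for three reasons. First, the coordinates of systems are specified by triangle inequalities, parity conditions, weight $2$ on $\partial D$, and an empty corner at each vertex. Second, a braid acts by a computable sequence of flips, each of the form $e'=\max(a+c,b+d)-e$; see \cite{B}. Third, we can express that a system has a subarc or closed component with a given itinerary. To do so, number its points on each edge and follow one point through the triangles; its number changes piecewise linearly.

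Test $N=1,2,\dots$ until the sentence is true. A smallest chain, if there is one, then has norm at most $N$. Draw the finitely many tuples of norm at most $N$, and check whether any is a chain. Disjointness is checked by removing bigons. The orbit of a disjoint pair of arcs is determined by the order of its four endpoints and the numbers of punctures in the three complementary regions.\qed

\subsection{Proof of Lemma \ref{stop}.}

Give $D$ a finite-area hyperbolic metric with geodesic boundary, and represent systems by geodesics orthogonal to $\partial D$. On doubling $D$ they become multicurves on a punctured sphere. We use the following standard facts about compactly supported geodesic laminations \cite{CB,FLP,PH,T}.
\begin{itemize}
\item[(a)] Laminations form a compact space in the Hausdorff topology. Normal coordinates embed the space of measured laminations as a closed cone. Mapping classes act continuously on both spaces. The support of a limit of rescaled multicurves lies in their Hausdorff limit.
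\item[(b)] A lamination has finitely many minimal sublaminations, and the support of a measured lamination is a disjoint union of minimal ones. A minimal lamination $\Lambda$ either fills a subsurface $Y(\Lambda)$ or is a closed geodesic, in which case $Y(\Lambda)$ denotes an annulus around it. Disjoint minimal laminations have disjoint subsurfaces, up to isotopy. A map supported in $Y(\Lambda)$ fixes all systems and measured laminations disjoint from $\Lambda$.
\item[(c)] A mapping class that preserves a filling minimal lamination $\Lambda$ is periodic or pseudo-Anosov. In the first case it is an isometry of some hyperbolic metric. In the second it multiplies every transverse measure on $\Lambda$ by one constant different from $1$.
\end{itemize}

\begin{lemma}\label{shrink}
Let $\Lambda$ be a minimal lamination in the interior of $D$, not a closed geodesic, and let $f\in B_n$ preserve $\Lambda$. There are braids $\phi_m$, supported in $Y=Y(\Lambda)$ and commuting with $f$, such that $\phi_m\mu\to0$ for every transverse measure $\mu$ on $\Lambda$.
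\end{lemma}

\pf Represent $f$ by a map that preserves $Y$ and is periodic on $\partial Y$. If $f|Y$ is pseudo-Anosov, take a power of $f|Y$ that fixes $\partial Y$ pointwise and extend it by the identity. By (c), either its positive or its negative powers will do.

Otherwise we may take $f|Y$ to be a finite-order isometry of a hyperbolic metric on $Y$, with $\Lambda$ geodesic. Collapsing the ties of the $\varepsilon$-neighbourhood of $\Lambda$ gives a train track $\tau_\varepsilon$ carrying $\Lambda$ \cite[\S8.9]{T}. The construction is canonical, so $\tau_\varepsilon$ can be taken $f$-invariant. As $\varepsilon\to0$ the lengths of the ties tend to $0$. So do the weights that $\mu$ puts on the branches, because $\mu$ has no atoms.

The tracks have boundedly many branches. Their complementary regions in $Y$ are discs, once-punctured discs and collars of $\partial Y$. So we can choose $\varepsilon_m\to0$ such that the $\tau_{\varepsilon_m}$ are all isomorphic as ribbon graphs with an action of $f$, with punctures and boundary curves labelled. The isomorphism $\tau_{\varepsilon_m}\to\tau_{\varepsilon_1}$ extends to a homeomorphism $\phi_m$ of $Y$ that commutes with $f$ and fixes $\partial Y$ pointwise. Indeed, it suffices to extend equivariantly over one region in each $f$-orbit, and the stabilizer of a region acts on it by rotations. Now $\phi_m\mu$ is carried by the fixed graph $\tau_{\varepsilon_1}$, with weights tending to $0$.\qed

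Suppose that Lemma \ref{stop} fails. For each $N$, choose $x^N\in A_N$ with no reduction by braids of length at most $N$. We shall find one tuple of braids that reduces infinitely many $x^N$, which is a contradiction.

\smallskip
\noindent\underline{Limits.} Pass to a subsequence along which $x_i^N$ converges to a lamination $L_i$, and $x_i^N/\|x^N\|$ to a measured lamination $\mu_i$. Then $L_{i+k}=\beta L_i$ and $\sum_{i=0}^{k-1}\|\mu_i\|=1$. Each system meets $\partial D$ only twice, so by (i) the $\mu_i$ are supported in the interior of $D$. A crossing of $L_i$ with $L_{i+1}$, for $0\le i<k$, would give two conflicting itineraries. These would occur in $x_i^N$ and $x_{i+1}^N$ for all large $N$, contrary to (iii). Hence no $L_i$ crosses $L_{i+1}$.

\smallskip
\noindent\underline{The braids $\psi_i$.} Choose $0\le j<k$ with $\mu_j\neq0$, and a minimal component $\Lambda$ of its support. Let $Z\subset\mathbb Z$ be the maximal interval containing $j$ such that $\Lambda\subset L_i$ for all $i\in Z$. Call the pairs $(\beta^t\Lambda,Z+tk)$, $t\in\mathbb Z$, \emph{runs}. The values of $t$ that give $(\Lambda,Z)$ form a subgroup $q\mathbb Z$, possibly zero. Put $f=\beta^q$, so that $f\Lambda=\Lambda$.

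Let $\phi$ be a braid supported in $Y(\Lambda)$ that commutes with $f$. Attach $\beta^t\phi\beta^{-t}$ to the run $(\beta^t\Lambda,Z+tk)$; this depends only on the run. Let $\Phi_i$ be the product of these braids over the runs whose interval contains $i$. Let $\psi_i$ be the product over the runs whose interval contains $i$ or $i+1$.

By maximality, distinct runs in the product $\psi_i$ have distinct laminations. These are minimal sublaminations of $L_i\cup L_{i+1}$, so they are disjoint and finite in number. Thus the products are finite, their factors commute, and $\psi_{i+k}=\beta\psi_i\beta^{-1}$.

Consider a factor of $\psi_{i-1}$ or $\psi_i$ whose run does not contain $i$. By maximality, its lamination is not contained in $L_i$. Being minimal and not crossing $L_i$, that lamination is disjoint from $L_i$, and so from $x_i^N$ for large $N$. Such a factor fixes $x_i^N$. Therefore, for large $N$,
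$$\psi_{i-1}x_i^N=\Phi_ix_i^N=\psi_ix_i^N\qquad(0\le i\le k).$$
This gives the equalities in \eqref{red}. It remains to choose $\phi$ so that the norm drops.

\smallskip
\noindent\underline{$\Lambda$ is not a closed geodesic.} Take $\phi=\phi_m$ from Lemma \ref{shrink}. As $m\to\infty$, the images under $\Phi_i$ of the components of $\mu_i$ belonging to runs through $i$ tend to $0$. The other components are fixed. The first kind includes a nonzero component of $\mu_j$. So for some fixed $m$ we have $\sum_{i=0}^{k-1}\|\Phi_i\mu_i\|<1$. By continuity, the inequality in \eqref{red} holds for $x^N$ when $N$ is large.

\smallskip
\noindent\underline{$\Lambda$ is a closed geodesic.} Let $i\in Z$ and let $N$ be large. The system $x_i^N$ comes very close to $\Lambda$, and by (ii) does not contain it. By the collar lemma it crosses $\Lambda$. Since $\Lambda$ is a leaf of $L_i$, the crossing angles tend to $0$ uniformly. So each strand of $x_i^N$ that crosses the collar winds many times around it, in the sense in which the leaves of $L_i$ spiral onto $\Lambda$. Leaves spiralling in opposite senses would cross, so this sense is the same for all $i\in Z$. Since $\beta$ preserves orientation, it is the same for all runs.

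Let $\phi$ be the Dehn twist about $\Lambda$ that unwinds one turn; it commutes with $f$. Then $\Phi_i$ removes a full turn from each strand of $x_i^N$ in each of the disjoint collars concerned, and changes nothing else. This removes intersections with the triangulation and adds none. Hence $\|\Phi_ix_i^N\|\le\|x_i^N\|$ for $0\le i<k$, strictly for $i=j$.

\smallskip
In both cases a fixed tuple $(\psi_i)$ reduces $x^N$ for all large $N$ in the subsequence. This contradiction proves Lemma \ref{stop}, and with it Theorem \ref{alg}.\qed

\subsection{Final remarks.}

The proof of Theorem \ref{main} never looks at the shape of the target word. It therefore applies equally to non-elementary flypes and to the other templates of \cite{BM}. We have no useful bound on the running time of the algorithm. We have also not treated the further theorem of \cite{Me}, which concerns double destabilizations and whether two given closed braids differ by a single move.

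\begin{thebibliography}{FLP}

\bibitem[B]{B} M. C. Bell, \emph{Deciding reducibility of mapping classes is in NP}, arXiv:1403.2997.

\bibitem[BM]{BM} J. S. Birman and W. W. Menasco, \emph{Stabilization in the braid groups I: MTWS}, Geom. Topol. 10 (2006), 413--540.

\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of Surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem[C]{C} P. R. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. 64 (1995), 37--58.

\bibitem[D]{D} I. A. Dynnikov, \emph{Arc-presentations of links: monotonic simplification}, Fund. Math. 190 (2006), 29--76.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem[Ma]{Ma} A. V. Malyutin, \emph{Destabilization of closed braids}, in Surveys in Contemporary Mathematics, London Math. Soc. Lecture Note Ser. 347, Cambridge University Press, 2008.

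\bibitem[Me0]{Me0} W. W. Menasco, \emph{Monotonic simplification and recognizing exchange reducibility}, arXiv:math/0507124.

\bibitem[Me]{Me} W. W. Menasco, \emph{Recognizing destabilization, exchange moves and flypes}, arXiv:1201.5436.

\bibitem[Mi]{Mi} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

\bibitem[NT]{NT} L. Ng and D. Thurston, \emph{Grid diagrams, braids, and contact geometry}, arXiv:0812.3665.

\bibitem[PH]{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of Train Tracks}, Ann. of Math. Stud. 125, Princeton University Press, 1992.

\bibitem[P]{P} M. Presburger, \emph{\"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt}, C. R. I Congr\`es des Math\'ematiciens des Pays Slaves, Warsaw, 1929, 92--101.

\bibitem[RS]{RS} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994), 337--371.

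\bibitem[T]{T} W. P. Thurston, \emph{The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1980.

\end{thebibliography}

\end{document}
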